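\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}^2}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\UT}{\mathrm{T}^1}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
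\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\title[Cataclysms beyond measured laminations]{Cataclysm deformations beyond measured laminations, and strongly dense Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit inequalities under which the cataclysm deformation of an Anosov representation exists, is holomorphic, and is continuous under weak convergence of the twisted transverse cocycle. The cocycles need be neither small nor countably additive, and for Hitchin representations the inequalities are sharp. This extends a theorem of Jung on twisted measured laminations.

We also show that, for every split simple group of rank at least two, the set of strongly dense Hitchin representations is not open. Outside six types, this set has non-empty interior. For $\PSL_n(\bR)$, its interior is empty exactly when $n=3$ or $4$.
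\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented hyperbolic surface and let $\Gamma=\pi_1(S)$. Cutting $S$ along a simple closed geodesic and regluing with a twist gives a new hyperbolic structure. An earthquake performs such twists along all leaves of a measured lamination. A cataclysm is more flexible still. Its twisting data form a transverse cocycle, which is only finitely additive and may have infinite total variation. Bonahon \cite{Bon96} developed these deformations for $\PSL_2(\bC)$. Dreyer \cite{Dre13} and Pfeil \cite{Pfe22} extended them to Anosov representations, for small cocycles on a fixed lamination.

A cataclysm is given by an infinite product. One would like to know when this product converges, and whether it varies continuously as the lamination moves. For complex measured laminations and $\PSL_2(\bC)$, continuity is due to Epstein--Marden \cite{EM06} and Kourouniotis \cite{Kou98}. Jung \cite[Theorem~1.1]{Jun26} recently proved it for $\Theta$-Anosov representations into complex semisimple groups. His theorem requires every cocycle to be countably additive, and it is stated on a domain where the deformations are assumed to exist.

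Our main theorem removes both restrictions. Let $\rho$ be $\Theta$-Anosov, let $\cc$ be a twisted $\mathfrak h_\Theta$-valued cocycle, and let $m$ be an ergodic measure for the geodesic flow on its lamination. For each weight $\beta$ of the nilradical, $\rho$ has a contraction rate $\chi_\beta(\rho,m)>0$ along $m$. The cocycle has a drift $\omega_\cc(m)\in\mathfrak h_\Theta$, which is linear in $\cc$. These are defined in Sections~\ref{sec:anosov} and~\ref{sec:drift}. We call $(\rho,\cc)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\chi_\beta(\rho,m)+\re\beta(\omega_\cc(m))>0\qquad\text{for all $\beta$ and $m$.}
\end{equation}
This is a finite system of inequalities.

\begin{theorem}\label{thm:A}
Let $\sG$ be a connected complex semisimple Lie group.
\begin{enumerate}
\item If $(\rho,\cc)$ is admissible, the cataclysm products converge absolutely and define a representation $\Lambda^\cc\rho$. For a fixed lamination, the admissible pairs form an open set on which $\Lambda^\cc\rho$ is holomorphic in $(\rho,\cc)$.
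\item Let $(\rho,\cc)$ be admissible, let $\rho_n\to\rho$, and let $\cc_n$ be any twisted transverse cocycles converging weakly to $\cc$. Then $(\rho_n,\cc_n)$ is admissible for large $n$, and $\Lambda^{\cc_n}\rho_n\to\Lambda^\cc\rho$ in $\Hom(\Gamma,\sG)/\sG$.
\item If $\cc$ is a twisted measured lamination, then $(\rho,z\cc)$ is admissible for every $\Theta$-Anosov $\rho$ and every $z\in\bC$.
\item Let $\rho$ be a Hitchin representation and $\Theta=\Delta$. If $(\rho,\cc)$ is not admissible, then for some $\gamma\in\Gamma$ the factors of the product defining $\Lambda^\cc\rho(\gamma)$ do not tend to the identity.
\end{enumerate}
\end{theorem}

Part (2) says that $\Lambda^{\cc_n}\to\Lambda^\cc$ uniformly on compact sets of admissible representations. Together with (3), it contains Jung's theorem. Part (1) also removes his hypothesis, needed for holomorphicity, that $\cc$ is a limit of weighted multicurves. By (4), the range cannot be enlarged at Hitchin representations.

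For a fixed lamination and a Hitchin representation into $\PSL_n(\bR)$, the inequalities \eqref{eq:adm} correspond to those bounding the shear coordinates of Bonahon \cite{Bon96}, Bonahon--Dreyer \cite{BD17} and Maloni--Martone--Mazzoli--Zhang \cite{MMMZ}. Our estimate of a single factor is modelled on theirs. For $\PSL_2(\bC)$, Bonahon \cite{Bon98} also compared bending along nearby laminations. What we add is the treatment of all $\sG$ and $\Theta$, uniformly in the lamination.

Jung applied his theorem to strong density, a notion due to Breuillard--Green--Guralnick--Tao \cite{BGGT}. A representation is \emph{strongly dense} if the images of any two non-commuting elements generate a Zariski dense subgroup. Let $\SD$ be the set of strongly dense Hitchin representations. It is known to be generic for $\PSL_n(\bR)$ \cite{LRW}, and when the Weyl group contains $-1$ \cite{Jun25}. In the latter case Jung showed that $\SD$ is not open \cite[Theorem~1.3]{Jun26}, and he left the types $A_n$, $D_{2n+1}$ and $E_6$ open. He also expected $\SD$ to have ``empty boundary''. Since his theorem produces boundary points, we read this as empty interior. We prove the first statement for all types, and show that the second usually fails.

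\begin{theorem}\label{thm:B}
Consider Hitchin representations of $\Gamma$ into a split real simple adjoint group of rank at least two.
\begin{enumerate}
\item The set $\SD$ is not open.
\item If the type is not $A_2$, $A_3$, $B_2$, $B_3$, $D_4$ or $D_5$, then $\SD$ has non-empty interior.
\item In types $A_2$ and $A_3$, the set $\SD$ has empty interior.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $n\ge3$ and every genus, the set of strongly dense $\PSL_n(\bR)$-Hitchin representations has empty interior if and only if $n\le4$.
\end{corollary}

We do not decide whether the interior is empty in types $B_2$, $B_3$, $D_4$ and $D_5$.

The proof of Theorem~\ref{thm:B} does not use cataclysms. A subgroup that is not Zariski dense forces some triple of flags on the limit curve into a special position. Triples form a compact $3$-manifold modulo $\Gamma$, so one can hope to avoid special positions when they have codimension at least four.

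\subsection*{Organization}
Section~\ref{sec:reps} reviews Anosov and Hitchin representations. In Section~\ref{sec:cocycles} we discuss cocycles and define the drift. Theorem~\ref{thm:A} is proved in Section~\ref{sec:cat}, and Theorem~\ref{thm:B} in Section~\ref{sec:sd}.

\section{Anosov and Hitchin representations}\label{sec:reps}

\subsection{Anosov representations}\label{sec:anosov}
We regard $\sG$ as a group of matrices. Let $\mathfrak h$ be a Cartan subalgebra, $\Delta$ the set of simple roots, and $\iota=-w_0$ the opposite involution. Fix a non-empty $\Theta\subset\Delta$ with $\iota\Theta=\Theta$, and put $\mathfrak h_\Theta=\bigcap_{\alpha\in\Delta\setminus\Theta}\ker\alpha$. Let $\cF$ be the associated flag manifold and $(o^+,o^-)$ the standard transverse pair of flags. The stabilizer of this pair centralizes $\mathfrak h_\Theta$. The nilradical $\fn$ of the stabilizer of $o^+$ splits into weight spaces $\fu_\beta$ for $\mathfrak h_\Theta$.

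The $\Theta$-Anosov representations form an open set. Each has an equivariant limit map $\xi_\rho:\partial\bH\to\cF$ sending distinct points to transverse flags. The flag $\xi_\rho(x)$ is continuous in $(\rho,x)$, H\"older in $x$, and holomorphic in $\rho$ \cite{GW12,BCLS}.

For an oriented geodesic $g$, choose $a_g\in\sG$ taking $(o^+,o^-)$ to $(\xi_\rho(g^+),\xi_\rho(g^-))$. For $X\in\mathfrak h_\Theta$ put
\[
\rT^X_g=a_g\exp(X)a_g^{-1},\qquad \fu_\beta(g)=\Ad_{a_g}\fu_\beta .
\]
These do not depend on the choice of $a_g$. The reversed geodesic $\bar g$ satisfies $\rT^X_{\bar g}=\rT_g^{-\iota X}$.

Fix a smooth compactly supported $\kappa\ge0$ on $\bH$ with $\sum_\gamma\kappa(\gamma^{-1}p)=1$. Define equivariant norms on the Lie algebra by $\|Y\|_p^2=\sum_\gamma\kappa(\gamma^{-1}p)\,|\Ad_{\rho(\gamma)}^{-1}Y|^2$. Given $v\in\UT\bH$, we write $g$ for its geodesic and $p_t$ for the point of $g$ at time $t$. Set
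\[
n^\beta_t(v)=\log\sup_{0\ne Y\in\fu_\beta(g)}\frac{\|Y\|_{p_t}}{\|Y\|_{p_0}} .
\]
This is a subadditive cocycle over the geodesic flow of $S$, and it is continuous in $(\rho,v,t)$. The Anosov property says that
\begin{equation}\label{eq:anosov}
n_t^\beta(v)\le C-\epsilon t\qquad(t\ge0)
\end{equation}
for some $C,\epsilon>0$, which can be chosen locally uniformly in $\rho$. For an invariant probability measure $m$ we define $\chi_\beta(\rho,m)=-\lim_{t\to\infty}\frac1t\int n^\beta_t\,dm$.

\subsection{Hitchin representations}\label{sec:hitchin}
Here and in Section~\ref{sec:sd}, $\sG_{\rm split}$ is the group of real points of a split simple adjoint group and $\Theta=\Delta$. The symbols $\fg$, $\fn$ and $\cF$ refer to this real group. Let $\fa$ be its Cartan subspace and $\lambda$ its Jordan projection.

Fix a principal subalgebra $\fs\cong\mathfrak{sl}_2(\bR)$ with semisimple element in $\fa$ and nilpotent element $e=\sum_{\alpha\in\Delta}e_\alpha$. The hyperbolic structure gives a Fuchsian representation $\rho_0$ into the corresponding subgroup. Its connected component $\Hit\subset\Hom(\Gamma,\sG_{\rm split})$ is an analytic manifold with tangent space $Z^1(\Gamma,\fg)$. The statements of Theorem~\ref{thm:B} are unaffected by passing to conjugacy classes.

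Hitchin representations are Borel Anosov and have positive limit maps \cite{Lab06,FG06}. Let $t$ be a triple of distinct points of $\partial\bH$, and move $\xi_\rho(t)$ to $(o^+,o^-,\exp(Y)o^-)$ with $Y\in\fn$. By positivity, \emph{all simple root components of $Y$ are non-zero}. A unique element of the torus therefore brings $Y$ into $e+[\fn,\fn]$. We denote the result by $\theta_t(\rho)$. Note that $\theta_t(\rho_0)=e$.

Let $\Gamma'<\Gamma$ be non-abelian. By Sambarino \cite[Theorem~B]{Sam24}, the semisimple part of the Zariski closure of $\rho(\Gamma')$ has Lie algebra $\fg$, or one conjugate to a member of a finite list of split subalgebras containing $\fs$. The maximal members are:
\begin{itemize}
\item the symplectic or orthogonal subalgebra in type $A$;
\item $G_2$ in $B_3$, $B_{n-1}$ in $D_n$, and $F_4$ in $E_6$;
\item $\fs$ in all other types.
\end{itemize}
Only finitely many conjugates of the listed subalgebras contain $\fs$. Let $\mathcal L$ be the set of these. We call $t$ \emph{special} for $\rho$ if $\theta_t(\rho)\in\fl$ for some $\fl\in\mathcal L$.

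\begin{lemma}\label{lem:special}
If $\rho\in\Hit$ is not strongly dense, then some triple of fixed points of elements of $\Gamma$ is special for $\rho$.
\end{lemma}
\begin{proof}
Suppose that $\Gamma'$ is non-abelian and that the Zariski closure $\mathsf L$ of $\rho(\Gamma')$ is proper. After conjugation its Lie algebra $\fl$ contains $\fs$. Since $\fs$ lies in no proper parabolic subalgebra and has trivial centralizer, $\fl$ is semisimple. Hence $\fl\in\mathcal L$.

The element $e$ is principal in both $\fl$ and $\fg$, so every simple root of $\fg$ restricts to a simple root of $\fl$. Thus the positive chamber of $\fl$ lies in that of $\fg$. It follows that the attracting flags of elements of $\rho(\Gamma')$ lie in the flag manifold $\cF_\fl=\mathsf L^0o^+$. Three such flags can be moved by $\mathsf L^0$ to $(o^+,o^-,\exp(Y)o^-)$ with $Y\in\fl\cap\fn$. The torus element normalizing $Y$ lies in the complexified torus of $\mathsf L$, so it preserves $\fl$.
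\end{proof}

\section{Geodesic laminations and transverse cocycles}\label{sec:cocycles}

\subsection{Cocycles and their convergence}
We identify a maximal geodesic lamination with its lift $\mu\subset\bH$. The complementary ideal triangles are called \emph{plaques}, and $o_R$ denotes the center of the plaque $R$.

A \emph{twisted transverse cocycle} with underlying lamination $|\cc|=\mu$ is a $\Gamma$-invariant, locally constant map $\cc:(\bH\setminus\mu)^2\to\mathfrak h_\Theta$ such that
\[
\cc(x,z)=\cc(x,y)+\cc(y,z)\ \text{ for }y\in[x,z],\qquad \cc(y,x)=\iota\,\cc(x,y).
\]
For fixed $\mu$ these form a finite dimensional vector space. We call $\cc$ a \emph{twisted measured lamination} if it comes from a countably additive measure on each transverse arc. The \emph{support} of $\cc$ is the set of points near which $\cc$ is not almost everywhere zero. It is a sublamination of $|\cc|$.

We say that $\cc_n\to\cc$ \emph{weakly} if $\cc_n(x,y)\to\cc(x,y)$ for almost every $(x,y)$. Weak convergence in the sense of \cite{Jun26} implies this. We say that $\cc_n\to\cc$ \emph{geometrically} if $|\cc_n|\to|\cc|$ in the Hausdorff topology and $\cc_n(x,y)\to\cc(x,y)$ for all $x,y\notin|\cc|$. In that case, the plaques of $|\cc_n|$ with centers in a bounded set converge to plaques of $|\cc|$, and every plaque of $|\cc|$ is such a limit.

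\begin{lemma}\label{lem:subseq}
If $\cc_n\to\cc$ weakly, then a subsequence converges geometrically to a cocycle $\cc'$ that equals $\cc$ almost everywhere.
\end{lemma}
\begin{proof}
By compactness we may assume that $|\cc_n|$ converges to a lamination $\mu'$, which is maximal. If $x,y\notin\mu'$, then $\cc_n$ is constant on a fixed neighborhood of $(x,y)$ for large $n$. So $\cc'(x,y)=\lim\cc_n(x,y)$ exists and has the required properties.
\end{proof}

Fix a base point $x_0\notin\mu$ and put $r(R)=d(x_0,o_R)$.

\begin{lemma}\label{lem:count}
Let $k$ be a compact geodesic arc starting at $x_0$. The number of plaques meeting $k$ with $j\le r(R)<j+1$ is bounded independently of $j$ and $\mu$.
\end{lemma}
\begin{proof}
The number of orbits of plaques depends only on $S$. If $\gamma R$ is one of the plaques counted, then $\gamma^{-1}x_0$ lies at bounded distance from $R$ and at distance about $j$ from $o_R$. Such points lie in three sets of bounded diameter.
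\end{proof}

\subsection{Heights and drift}\label{sec:drift}
Let $g$ be an oriented leaf of $\mu=|\cc|$. There is a function $h_g:\bH\setminus\mu\to\mathfrak h_\Theta$, unique up to a constant, such that
\[
h_g(z)-h_g(x)=\cc(x,z)\quad\text{whenever $x$ lies to the left of $g$ and $z$ to the right.}
\]
Indeed, let $x,x'$ lie to the left and $z,z'$ to the right. A plaque adjacent or very close to $g$ meets all four segments from $\{x,x'\}$ to $\{z,z'\}$. Hence $\cc(x,z)-\cc(x',z)=\cc(x,z')-\cc(x',z')$. The function $h_g$ is constant on plaques, and $h_{\bar g}=-\iota h_g$.

Let $\UT\mu$ be the set of unit vectors tangent to leaves. For $v\in\UT\mu$ set
\[
A_t(v)=\sum_{\gamma\in\Gamma}\bigl(\kappa(\gamma^{-1}p_t)-\kappa(\gamma^{-1}p_0)\bigr)\,h_g(\gamma x_0).
\]
This is an additive cocycle over the geodesic flow on the compact set $\UT\mu/\Gamma$. For an invariant probability measure $m$ on this set, the \emph{drift} is $\omega_\cc(m)=\int A_1\,dm$.

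\begin{lemma}\label{lem:height}
Let $\cc_n\to\cc$ geometrically. Constant sequences are allowed.
\begin{enumerate}
\item Let $N$ be a finite union of $\Gamma$-orbits disjoint from $|\cc|$, and let $D>0$. Consider the differences $h_g(x)-h_g(x')$ for $\cc_n$, where $x,x'\in N$ lie within $D$ of a common point of a leaf $g$. These are bounded uniformly for large $n$.
\item If $v_n\in\UT|\cc_n|$ tends to $v$ and $t_n\to t$, then $A^{\cc_n}_{t_n}(v_n)\to A^\cc_t(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g$ separates $x$ from $x'$, the difference is a value of $\pm\cc_n$. Otherwise it is a difference of two such values, formed with a nearby point of $N$ on the other side of $g$. Only finitely many pairs of points occur modulo $\Gamma$, which gives (1). In (2), the side of the leaf on which a given orbit point lies is eventually constant, so the same formulas converge.
\end{proof}

By (1), changing $x_0$ or $\kappa$ changes $A_t$ by a bounded amount, so the drift is well defined.

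\begin{lemma}\label{lem:drift}
If $\cc$ is a twisted measured lamination, then $\omega_\cc=0$. For any $\cc$, an ergodic measure $m$ is either carried by the support of $\cc$ or satisfies $\omega_\cc(m)=0$.
\end{lemma}
\begin{proof}
For a measure, $h_g(x)$ can be taken to be the signed mass of an arc from $g$ to $x$. This is bounded at bounded distance from $g$, so $A_t$ is bounded.

An ergodic measure is carried by a minimal sublamination, which either lies in the support or is disjoint from it. In the second case $h_g$ is constant on a uniform neighborhood of each of its leaves $g$. There $A_t$ is bounded, by Lemma~\ref{lem:height}(1).
\end{proof}

\section{Cataclysm deformations}\label{sec:cat}

\subsection{Construction}
Let $k=[x_0,y]$ with $y\notin\mu$. Orient the leaves meeting $k$ so that $k$ crosses them from left to right. If a plaque $R$ separates $x_0$ from $y$, and $k$ enters it through $g^0$ and leaves it through $g^1$, put
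\[
u_R=\rT^{\cc(x_0,R)}_{g^0}\,\rT^{-\cc(x_0,R)}_{g^1}.
\]
Let $g_y$ be the leaf through which $k$ enters the plaque of $y$. Following \cite{Pfe22}, define
\[
\varphi^\cc_k(\rho)=\Bigl(\prod_Ru_R\Bigr)\rT_{g_y}^{\cc(x_0,y)},\qquad
\Lambda^\cc\rho(\gamma)=\varphi^\cc_{[x_0,\gamma x_0]}(\rho)\,\rho(\gamma).
\]
The factors are ordered along $k$, and $\varphi^\cc_k=1$ if $k$ misses $\mu$. The product converges \emph{absolutely} if $\sum_R\|u_R-1\|<\infty$.

Consider the continuous subadditive cocycles
\[
f^\beta_t=n_t^\beta-\re\beta(A_t)\qquad\text{on }\UT\mu/\Gamma .
\]
By a theorem of Schreiber \cite{Sch98}, $\lim\frac1t\max f^\beta_t$ equals the supremum of $\lim\frac1t\int f_t^\beta\,dm$ over ergodic $m$. A lamination carries only finitely many ergodic measures. Hence
\begin{equation}\label{eq:criterion}
(\rho,\cc)\text{ is admissible}\iff\text{there is $T>0$ with $\max f_T^\beta<0$ for all $\beta$.}
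\end{equation}

The next lemma shows that $f^\beta$ controls the factors $u_R$. Orient the entry and exit sides of $R$ toward their common vertex, and call them $g$ and $g'$. Let $v$ be the unit tangent vector to $g$ at the projection of $o_R$, and let $r=r(R)$. Then $p_r$ lies at bounded distance from $x_0$.

\begin{lemma}\label{lem:factor}
There are $X\in\mathfrak h_\Theta$ and $Y_\beta\in\fu_\beta(g)$ such that
\[
u_R=\exp\Bigl(\sum_\beta e^{\beta(X)}Y_\beta\Bigr)\exp\Bigl(-\sum_\beta Y_\beta\Bigr),\qquad
X=-A_r(v)+O(1),\qquad \|Y_\beta\|_{p_0}=O(1).
\]
The bounds are uniform in $R$, and along sequences with $\rho_n\to\rho$ and $\cc_n\to\cc$ geometrically.
\end{lemma}
\begin{proof}
Put $X=h_g(R)-h_g(x_0)$. If $g=g^0$, then $X=\cc(x_0,R)$. Otherwise $g=\overline{g^0}$ and $X=-\iota\,\cc(x_0,R)$. In both cases $u_R=\rT^X_g\rT^{-X}_{g'}$.

There is a unique $Y=\sum Y_\beta$ in $\bigoplus\fu_\beta(g)$ such that $\exp Y$ sends $\xi_\rho(g^-)$ to $\xi_\rho(g'^-)$. Then $\rT_{g'}^{-X}=\exp(Y)\rT_g^{-X}\exp(-Y)$, which gives the formula for $u_R$. The bound on $Y_\beta$ holds because $\Gamma$ acts cocompactly on triples. For the estimate of $X$, apply Lemma~\ref{lem:height}(1) near $p_0$ and near $p_r$. Here $N$ consists of $\Gamma x_0$ and the centers of the plaques of $|\cc|$.
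\end{proof}

\subsection{Convergence}

\begin{lemma}\label{lem:geom}
Let $(\rho,\cc)$ be admissible, let $\rho_n\to\rho$, and let $\cc_n\to\cc$ geometrically. For large $n$, the pair $(\rho_n,\cc_n)$ is admissible and its products converge absolutely. Moreover $\varphi_k^{\cc_n}(\rho_n)\to\varphi^\cc_k(\rho)$ for every arc $k$ with endpoints off $|\cc|$.
\end{lemma}
\begin{proof}
Take $T$ from \eqref{eq:criterion}. By Lemma~\ref{lem:height}(2) and compactness, there is $\delta>0$ with the following property. For large $n$, the cocycles of $(\rho_n,\cc_n)$ satisfy $f^\beta_T\le-\delta$ and are uniformly bounded for $0\le t\le T$. So these pairs are admissible, and $f_t^\beta\le C-\epsilon t$ with constants independent of $n$.

Lemma~\ref{lem:factor} gives
\[
\|e^{\beta(X)}Y_\beta\|_{p_r}\le Ce^{f^\beta_r(v)},\qquad\|Y_\beta\|_{p_r}\le Ce^{n_r^\beta(v)} .
\]
Together with \eqref{eq:anosov}, this yields $\|u_R-1\|\le Ce^{-\epsilon r(R)}$ after adjusting the constants. By Lemma~\ref{lem:count}, the products converge absolutely. Also, deleting the factors with $r(R)>r$ changes them by $O(e^{-\epsilon r})$, uniformly in $n$.

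Choose $r$ different from all values $r(R)$ for $|\cc|$. For large $n$, the remaining factors for $\cc_n$ correspond in order to those for $\cc$, and they converge to them. So does the last factor. Now let $r\to\infty$.
\end{proof}

\begin{lemma}\label{lem:support}
Suppose that $\cc=\cc'$ almost everywhere and that $(\rho,\cc)$ is admissible. Then $(\rho,\cc')$ is admissible, and $\varphi^{\cc'}_k(\rho)=\varphi_k^\cc(\rho)$ for arcs $k$ with endpoints off both laminations.
\end{lemma}
\begin{proof}
The two cocycles have the same support $\sigma$, and the same heights along its leaves. So admissibility follows from Lemma~\ref{lem:drift}.

Let $I$ be a component of $k\setminus\sigma$ bounded by leaves $g$ and $g'$. The function $\cc(x_0,\cdot)$ takes a constant value $X$ on $I$. We claim that the factors of the plaques meeting $I$ multiply to $\rT^X_g\rT^{-X}_{g'}$.

Keep only the $O(r)$ plaques with $r(R)\le r$. The set $k\cap|\cc|$ has measure zero, and $k\cap R$ has length $O(e^{-r(R)})$. Hence the subarcs of $I$ between the kept plaques have length $O(e^{-r})$. The two leaves bounding such a subarc have endpoints $O(e^{-r})$ apart. Since $\xi_\rho$ is H\"older, their maps $\rT^X$ differ by $O(e^{-\nu r})$ for some $\nu>0$. The product therefore telescopes up to an error $O(re^{-\nu r})$, and the claim follows.

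In the same way, the first component of $k\setminus\sigma$ contributes $1$, and the last contributes $\rT^X_g$. By absolute convergence we may group the factors by components. So $\varphi_k^\cc$ depends only on $\sigma$ and on the values $X$, which are the same for $\cc'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)--(3)]
Fix the lamination. By Lemma~\ref{lem:geom} and its proof, the admissible pairs form an open set on which the products converge absolutely and locally uniformly. Each factor is holomorphic, hence so is $\varphi_k^\cc(\rho)$.

Pfeil \cite{Pfe22} proved the relation $\varphi_{[x,z]}=\varphi_{[x,y]}\varphi_{[y,z]}$ for small real cocycles. For fixed $\rho$, the admissible cocycles form a convex open neighborhood of $0$ in the complexification of the space of real cocycles. By analytic continuation the relation holds on all of it. Consequently $\Lambda^\cc\rho$ is a representation, and its conjugacy class does not depend on $x_0$. This proves (1).

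For (2), it suffices to show that every subsequence has a further subsequence satisfying the conclusions. By Lemma~\ref{lem:subseq} we may assume that $\cc_n\to\cc'$ geometrically. Choose $x_0$ off all the laminations involved, and apply Lemmas~\ref{lem:support} and~\ref{lem:geom}.

Part (3) follows from Lemma~\ref{lem:drift}, since $\chi_\beta>0$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:A}(4)]
Suppose that the factors tend to the identity for every arc $[x_0,\gamma x_0]$. We show that $(\rho,\cc)$ is admissible. The spaces $\fu_\beta$ are now lines. So $f_t^\beta$ is an additive cocycle, and $\chi_\beta$ is additive in $\beta$. It therefore suffices to prove that $\max f^\alpha_T<0$ for large $T$ and each simple root $\alpha$.

\emph{Step 1: sides of plaques.} Let $R$ be a plaque with sides $g$ and $g'$ oriented toward their common vertex. Let $v$ be tangent to $g$ at the projection of $o_R$. For large $t$, choose points $x,y\in\Gamma x_0$ at bounded distance from $p_t$, with $x$ beyond $g$ and $y$ beyond $g'$. Up to translation, $[x,y]$ is one of finitely many arcs starting at $x_0$. So the factor of $R$ in this arc tends to $1$ as $t\to\infty$.

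In Lemma~\ref{lem:factor} we have $\|Y_\beta\|_{p_t}\to0$ for all $\beta$, and hence $\|e^{\alpha(X)}Y_\alpha\|_{p_t}\to0$. By positivity $Y_\alpha\ne0$. Therefore $f_t^\alpha(v)\to-\infty$. There are only finitely many such vectors $v$ modulo $\Gamma$.

\emph{Step 2: arbitrary segments.} Write $f^\alpha[p,q]$ for the value of the cocycle on an oriented leaf segment. The Killing form pairs $\fu_\alpha(g)$ with $\fu_{\iota\alpha}(\bar g)$, and $h_{\bar g}=-\iota h_g$. This gives
\begin{equation}\label{eq:reverse}
f^\alpha[p,q]=f^{\iota\alpha}[q,p]+O(1).
\end{equation}
Let $[p,q]$ be a segment of length $T$ in a leaf $g$. Choose $x,y\in\Gamma x_0$ to the left of $g$, at bounded distance from $p$ and $q$ respectively. Let $g_1$ be the leaf farthest from $g$ that separates both $x$ and $y$ from $g$, or let $g_1=g$ if there is none. Orient $g_1$ like $g$. It crosses $[x,p]$ at a point $p'$ and $[y,q]$ at a point $q'$.

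By extremality, $g_1$ bounds a plaque $R$ on its left, and no other side of $R$ separates both $x$ and $y$ from $g_1$. There are two cases. Either $x$ and $y$ lie beyond different sides of $R$, or one of them lies in $R$. In the second case that point is at bounded distance from $o_R$, because $\Gamma x_0$ stays a definite distance from $\mu$. In both cases the projection $o$ of $o_R$ to $g_1$ is at bounded distance from $[p',q']$.

We have $h_g(y)-h_g(x)=h_{g_1}(y)-h_{g_1}(x)$. Moreover $n^\alpha_t$ is the integral of a H\"older function along the flow, so its values on $[p,q]$ and $[p',q']$ differ by $O(1)$. Using \eqref{eq:reverse}, we obtain
\[
f^\alpha[p,q]=f^{\iota\alpha}[o,p']+f^\alpha[o,q']+O(1).
\]
By Step 1, both terms on the right are bounded above, and the term for the longer segment tends to $-\infty$ with $T$. This is uniform in $[p,q]$.
\end{proof}

\section{Strongly dense Hitchin representations}\label{sec:sd}

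We use the notation of Section~\ref{sec:hitchin} and the disk model of $\bH$. We give $S$ a hyperbolic structure that covers the Bolza surface, which is possible in every genus. Its systole is then at least $2\operatorname{arccosh}(1+\sqrt2)$ \cite{Sch93}. Hence, wherever the origin is placed, the disk $\{|z|^2<s_0\}$ with $s_0=\sqrt2-1$ is disjoint from its translates.

\subsection{Variation of the limit curve}
A differential is \emph{real} if it takes real values on vectors tangent to the circle. Let $V_k$ be the $\PSL_2(\bR)$-module of real differentials $P(z)\,dz^{1-k}$ with $\deg P\le2k-2$. By Kostant \cite{Kos59},
\[
\fg=\fs\oplus V_{k_2}\oplus\dots\oplus V_{k_r},
\]
where $k_i\ge3$ are the degrees of $\fg$ other than $2$. The stabilizer of $\xi_{\rho_0}(x)$ meets $V_k$ in the differentials vanishing to order $k-1$ at $x$. So $V_k$ contributes to the tangent space of $\cF$ at $\xi_{\rho_0}(x)$ the space $J_x$ of $(k-2)$-jets at $x$. We write $j_x$ for the jet map, and $j_t$ for the jets at all points of a tuple $t$.

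We describe the variation of the limit curve by classical Eichler integrals \cite{Kra72}. Labourie--Wentworth \cite{LW18} made related computations for cross ratios and triple ratios.

\begin{lemma}\label{lem:eichler}
For $u\in Z^1(\Gamma,V_k)$ there is a real $(1-k)$-differential $F_u$ on the circle, linear in $u$, with $F_u-\gamma F_u=u(\gamma)$ for all $\gamma$. It is of class $C^{k-2,\nu}$ for every $\nu<1$. The derivative of $\xi_\rho(x)$ at $\rho_0$ in the direction $(u_i)\in Z^1(\Gamma,\fg)$ has components $j_xF_{u_i}$.
\end{lemma}
\begin{proof}
By the Eichler--Shimura isomorphism \cite{Shi59}, $u(\gamma)=\re(E-\gamma E)$ for a holomorphic $(1-k)$-differential $E$ on the disk such that $q=E^{(2k-1)}$ is a $\Gamma$-invariant $k$-differential. Every holomorphic $k$-differential on $S$ arises in this way. Since $|q|=O((1-|z|)^{-k})$, the function $E^{(k-1)}$ grows at most logarithmically. So $F_u=\re E$ has the stated regularity on the circle.

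Both the derivative of the limit map and the jet of $F_u$ are continuous solutions of
\[
\sigma(\gamma x)=\gamma\sigma(x)+u(\gamma)\quad\text{in }J_{\gamma x}.
\]
The map $1-\gamma$ is invertible on $J_{\gamma^+}$, so this equation determines $\sigma$ on a dense set. Hence the two solutions agree, and they are linear in $u$.
\end{proof}

\begin{lemma}\label{lem:rank}
For every triple $t$ and every $k\ge3$, the map $u\mapsto j_tF_u$ from $Z^1(\Gamma,V_k)$ to $\bigl(\bigoplus_{x\in t}J_x\bigr)/V_k$ has rank at least $\min(k-2,4)$.
\end{lemma}
\begin{proof}
We move $t$ to the cube roots of unity.

\emph{Step 1: reduction to an inequality.} Let $R(z)\,dz^k$ be a real rational differential on the sphere whose only poles are on $t$ and have order at most $k-1$. The functional $\psi_R(u)=\sum_{x\in t}\Res_x(RF_u)$ depends only on $j_tF_u$. By the residue theorem, it depends only on the class of these jets modulo $V_k$.

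Write $R=\sum R_nz^n$ and $q=\sum q_nz^n$ in the disk. Reality gives $R=(-1)^k\sum\overline{R_n}z^{-2k-n}$ outside the disk. Therefore
\[
\sum_{x\in t}\Res_x(RE)=(-1)^k\sum_n\frac{n!\,q_n\overline{R_n}}{(n+2k-1)!}
=\frac{(-1)^k}{\pi(2k-2)!}\int_{|z|<1}q\overline R\,(1-|z|^2)^{2k-2}.
\]
To justify this, integrate over a circle of radius slightly larger than $1$ with $E(rz)$ in place of $E$, and let $r\to1$. The limit is valid because $|R|(1-|z|^2)^{k-2}$ is integrable.

The last integral is the Petersson product of $q$ with the Poincar\'e series $\sum_\gamma\gamma^*R$. So $\psi_R\ne0$ unless this series vanishes. If it vanishes, the triangle inequality on $\{|z|^2<s_0\}$ gives $\mathrm{In}\le\mathrm{Out}$, where
\[
\mathrm{In}=\frac1\pi\int_{|z|^2<s_0}|R|(1-|z|^2)^{k-2},\qquad
\mathrm{Out}=\frac1\pi\int_{s_0<|z|^2<1}|R|(1-|z|^2)^{k-2}.
\]
This is Mui\'c's non-vanishing criterion \cite{Mui09}. It remains to find a space of dimension $\min(k-2,4)$ whose non-zero elements satisfy $\mathrm{In}>\mathrm{Out}$.

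\emph{Step 2: the estimates.} Let $j=k-1$ for $k\le8$, and $j=\lceil2k/3\rceil+1$ for $k\ge9$. Put $d=3j-2k$ and $I=\{0,1,d-1,d\}\cap[0,d]$. We take
\[
R=\frac{p(z)}{(1-z^3)^j},\qquad p=\sum_{i\in I}p_iz^i,\qquad p_{d-i}=(-1)^{j+k}\,\overline{p_i}.
\]
These differentials are real and form a space of dimension $|I|=\min(k-2,4)$. Let $A=|p_0|$. Let $B=|p_1|$ if $d\ge2$, and $B=0$ otherwise. Cauchy's estimate for $R_0=p_0$ and $R_1=p_1$ gives
\[
\mathrm{In}\ge\max(Am_0,Bm_1),\qquad m_i=\int_0^{s_0}s^{i/2}(1-s)^{k-2}\,ds .
\]

Let $\epsilon_i$ be the number of elements of $I$ congruent to $i$ modulo $3$. For $|z|^2=s$, the mean of $|p|^2$ over the three points with the same cube as $z$ is at most
\[
\sum_{i\in I}\epsilon_i|p_i|^2s^i=:A^2\Phi_0(s)+B^2\Phi_1(s).
\]
Let $w(s)$ be $(1-s)^{k-2}$ times the mean of $|1-z^3|^{-j}$ over the circle $|z|^2=s$. By Cauchy--Schwarz,
\[
\mathrm{Out}^2\le aA^2+bB^2,\qquad a=\int w\int\Phi_0w,\qquad b=\int w\int\Phi_1w,
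\]
with all integrals over $[s_0,1]$. Thus it suffices to check that $a/m_0^2+b/m_1^2<1$.

\emph{Step 3: $k\le8$.} The circle mean is ${}_2F_1(\frac j2,\frac j2;1;s^3)$. Euler's transformation gives
\[
w(s)=\frac{G_j(s^3)}{(1+s+s^2)^{k-2}},\qquad G_j(x)=\sum_{n\ge0}\binom{j/2-1}{n}^2x^n,\qquad G_j(1)=\binom{j-2}{j/2-1}.
\]
For even $j$ the function $G_j$ is a polynomial. For odd $j$ we bound it on $[0,1]$ by convexity. With these majorants, $a$ and $b$ are bounded by products of integrals of rational functions. The results are as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
k&G_j(x)\le&\Phi_0&\Phi_1&a\le&b\le&m_0\ge&m_1\ge\\\hline
3&1&1&0&0.074&0&0.328&\\
4&1+0.3x&1+s&0&0.034&0&0.266&\\
5&1+x&1+s^2&s&0.0098&0.0044&0.220&0.080\\
6&1+2.4x&2(1+s^3)&s+s^2&0.0072&0.0030&0.186&0.064\\
7&1+4x+x^2&2(1+s^4)&2(s+s^3)&0.0028&0.0021&0.159&0.052\\
8&1+9.9x&1+s^5&2(s+s^4)&0.0009&0.0012&0.139&0.043
\end{array}
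\]
In every row $a/m_0^2+b/m_1^2<0.95$.

\emph{Step 4: $k\ge9$.} For $k\ge6$, replacing $k$ by $k+3$ replaces $j$ by $j+2$ and leaves $d$ unchanged. On $[s_0,1]$ this multiplies $w$ by at most $(1-s)^3(1-s^{3/2})^{-2}$. That function is decreasing, and it is less than $0.38$ at $s_0$. On the other hand, the mean of $s$ for the weight defining $m_i$ is at most $\frac{3}{2k+1}\le\frac3{13}$. By Jensen's inequality, $m_i$ is multiplied by at least $(10/13)^3>0.45$. So $a/m_0^2+b/m_1^2$ decreases, and we conclude by induction.
\end{proof}

For $\fl\in\mathcal L$, let $D^\fl_t$ be the derivative at $\rho_0$ of $\theta_t\bmod\fl$. The invariant $\theta$ is a submersion on triples of flags whose fibers are the $\sG_{\rm split}$-orbits. It sends triples in $\cF_\fl$ onto an open subset of $\fl\cap(e+[\fn,\fn])$. Up to an isomorphism of the target depending smoothly on $t$, the map $D_t^\fl$ is therefore the sum of the maps of Lemma~\ref{lem:rank} over the irreducible summands of $\fg/\fl$. Hence
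\begin{equation}\label{eq:rank}
\operatorname{rank}D_t^\fl\ \ge\sum_{V_k\text{ summand of }\fg/\fl}\min(k-2,4)\ \ge\ 1 .
\end{equation}

\subsection{Open sets of strongly dense representations}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
The sum in \eqref{eq:rank} is at least $4$ for every $\fl\in\mathcal L$. Indeed, in types $A_n$ with $n\ge4$, the module $\fg/\fl$ contains $V_3\oplus V_5$. In type $D_n$ with $n\ge6$ it contains $V_n$, and in type $E_6$ it contains $V_9$. In the other allowed types $\fl=\fs$, and $\fg$ has a degree at least $6$.

Let $\mathcal T$ be a compact set of triples meeting every $\Gamma$-orbit. Fix $\nu\in(\frac34,1)$. The map $t\mapsto D_t^\fl$ is $\nu$-H\"older by Lemma~\ref{lem:eichler}, and its fourth singular value is bounded below on $\mathcal T$.

Cover $\mathcal T$ by $O(\delta^{-3})$ balls of radius $\delta$. Suppose that $u$ lies in the unit ball of $Z^1(\Gamma,\fg)$ and that $D^\fl_tu=0$ for some $t$ in one of these balls. Then $u$ is within $O(\delta^\nu)$ of a subspace of codimension $4$ that depends only on that ball and on $\fl$. So the set of all such $u$ has measure $O(\delta^{4\nu-3})$. Letting $\delta\to0$, we see that it is a null set.

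Choose $u$ with $D^\fl_tu\ne0$ for all $t$ and $\fl$, and an analytic path $\rho_s$ through $\rho_0$ tangent to $u$. By Cauchy's estimates,
\[
\theta_t(\rho_s)\bmod\fl=sD_t^\fl u+O(s^2)
\]
uniformly on $\mathcal T$. So $\rho_s$ has no special triple for small $s\ne0$. Since $\mathcal T$ is compact, this property holds on a neighborhood of $\rho_s$. Lemma~\ref{lem:special} completes the proof.
\end{proof}

\subsection{The set $\SD$ is not open}
We first prescribe fixed points and Jordan projections independently. This is a standard argument with proximal elements; compare \cite{Ben97}.

\begin{lemma}\label{lem:closing}
Let $a\ne b$ be points of the circle. Let $\gamma_1,\dots,\gamma_l\in\Gamma\setminus\{1\}$ have pairwise distinct fixed points, and let $s_1,\dots,s_l>0$. There are $x_n\in\Gamma$ and $N_n>0$ such that $x_n^+\to a$, $x_n^-\to b$, and
\[
\lambda(\rho(x_n))/N_n\to\textstyle\sum_js_j\lambda(\rho(\gamma_j))
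\]
uniformly on compact subsets of $\Hit$.
\end{lemma}
\begin{proof}
Choose $g,h\in\Gamma$ with $g\gamma_1^+$ close to $a$ and $h^{-1}\gamma_l^-$ close to $b$. Let $x=g\gamma_1^{\lfloor s_1N\rfloor}\cdots\gamma_l^{\lfloor s_lN\rfloor}h$. As $N\to\infty$, the fixed points of $x$ tend to $g\gamma_1^+$ and $h^{-1}\gamma_l^-$.

In each fundamental representation, the powers of $\rho(\gamma_j)$ divided by their top eigenvalues converge to a rank one projection $\pi_j$. By transversality, $\rho(g)\pi_1\cdots\pi_l\rho(h)$ has non-zero trace. Hence $\lambda(\rho(x))=N\sum s_j\lambda(\rho(\gamma_j))+O(1)$, locally uniformly in $\rho$. A diagonal argument finishes the proof.
\end{proof}

\begin{lemma}\label{lem:wronskian}
Let $U\subset Z^1(\Gamma,V_k)$ be a subspace of dimension at least $4(k-1)$. For an open dense set of quadruples $q$, the map $u\mapsto j_qF_u$ sends $U$ onto $\bigoplus_{x\in q}J_x$.
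\end{lemma}
\begin{proof}
If $F_u$ vanishes on an interval, then it is polynomial on every translate of that interval. It is then polynomial on the whole circle, so $F_u=0$ and $u=0$.

If the Wronskian of $k-1$ functions of class $C^{k-2}$ vanishes on an interval, then they are linearly dependent on a subinterval. So any subspace of dimension at least $k-1$ maps onto $J_x$ for a dense set of $x$. Apply this four times, passing to the kernel each time. Openness is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
We construct a submanifold $W\subset\Hit$ that meets $\SD$ and lies in the closure of its complement.

Let $\gamma_1,\gamma_2,\gamma_3$ represent disjoint, non-isotopic simple closed curves. Restriction to $H^1(\langle\gamma_j\rangle,V_k)\cong\bR$ gives functionals $M_j$ on $Z^1(\Gamma,V_k)$. They are linearly independent. Indeed, the cokernel of the joint restriction map embeds in $H_0(S\setminus\bigcup\gamma_j;V_k)$, which vanishes because each complementary component has non-abelian fundamental group.

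For $s\in\bR^3_{>0}$ put $M_s=\sum s_jM_j$ and $\lambda_s(\rho)=\sum s_j\lambda(\rho(\gamma_j))$. The derivative of $\lambda_s$ at $\rho_0$ has component $M_s(u_i)$ along the line $\fa\cap V_{k_i}$.

Let $t$ be a triple of fixed points and let $\fl\in\mathcal L$. By \eqref{eq:rank}, some coordinate of $D_t^\fl$ restricts to a non-zero functional $\psi$ on some $Z^1(\Gamma,V_{k_i})$ with $i\ge2$. Choose one such $\psi$ for each of the countably many pairs $(t,\fl)$. Then choose $s$ and $s'$ generically, so that they are not proportional and $M_s,M_{s'},\psi$ are independent for every chosen $\psi$.

We have $\dim Z^1(\Gamma,V_k)\ge3(2k-1)\ge4(k-1)+3$. By Lemma~\ref{lem:wronskian} and Baire's theorem, there is a quadruple $q=(a,b,c,d)$ such that all the maps
\begin{equation}\label{eq:onto}
u\mapsto(j_qF_u,M_su,M_{s'}u)\quad\text{and}\quad u\mapsto(j_qF_u,M_su,M_{s'}u,\psi u)
\end{equation}
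are surjective on the corresponding spaces $Z^1(\Gamma,V_{k_i})$.

Normalize $\xi_\rho(q)$ as $(o^+,o^-,\exp(\theta)o^-,\exp(\theta')o^-)$ with $\theta=\theta_{(a,b,c)}(\rho)$. Define
\[
\Psi(\rho)=(\theta,\theta',\lambda_s,\lambda_{s'})\bmod\fs\ \in\ [\fn,\fn]\times(\fn/\bR e)\times(\fa/\fa\cap\fs)^2 .
\]
Then $\Psi(\rho_0)=0$. Up to an isomorphism of the target, the derivative of $\Psi$ at $\rho_0$ is
\[
u\mapsto(j_qF_{u_i}\bmod V_{k_i},\,M_su_i,\,M_{s'}u_i)_{i\ge2}.
\]
By \eqref{eq:onto}, $\Psi$ is a submersion near $\rho_0$. Let $W$ be a small connected neighborhood of $\rho_0$ in $\Psi^{-1}(0)$. Again by \eqref{eq:onto}, none of the maps $D_t^\fl$ considered above vanishes on $\rT_{\rho_0}W$. So each analytic map $\theta_t\bmod\fl$ has a nowhere dense zero set in $W$. By Baire's theorem and Lemma~\ref{lem:special}, $W$ meets $\SD$.

Apply Lemma~\ref{lem:closing} to $(a,b)$ with weights $s$ to obtain $x_n$, and to $(c,d)$ with weights $s'$ to obtain $y_n$. Define $\Psi_n$ like $\Psi$, using the quadruple $(x_n^+,x_n^-,y_n^+,y_n^-)$ and the rescaled Jordan projections of $x_n$ and $y_n$. Then $\Psi_n\to\Psi$ locally uniformly. Since $\Psi$ is a submersion, a degree argument shows that every point of $W$ is a limit of zeros of $\Psi_n$.

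At such a zero $\rho$, after conjugation, the attracting and repelling flags of $\rho(x_n)$ and $\rho(y_n)$ lie in $\cF_\fs$. Their Jordan projections lie in $\fs$. Hence $\rho(x_n^2)$ and $\rho(y_n^2)$ belong to the principal $\PSL_2(\bR)$. They do not commute, so $\rho\notin\SD$.
\end{proof}

\subsection{The groups $\PSL_3(\bR)$ and $\PSL_4(\bR)$}
Let $n\in\{3,4\}$. We use the Frenet property \cite{Lab06}: for distinct points $x_i$ and $\sum n_i=n$, the sum of the subspaces $\xi^{n_i}_\rho(x_i)$ is direct. It also holds for the contragredient representation $\rho^*$.

Choose a vector $\mathbf v_x$ spanning $\xi^1_\rho(x)$ and a linear form $\mathbf f_x$ with kernel $\xi_\rho^{n-1}(x)$. Write $\langle x,y\rangle=\mathbf f_x(\mathbf v_y)$. The triple ratio
\[
T(a,b,c)=\frac{\langle a,b\rangle\langle b,c\rangle\langle c,a\rangle}{\langle b,a\rangle\langle c,b\rangle\langle a,c\rangle}
\]
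equals $(-1)^{n-1}$ at $\rho_0$, so it always has this sign. Put $\tau=\log|T|$ and $\ell_\gamma(\rho)=(\lambda_1+\lambda_n)(\rho(\gamma))$. Both are analytic in $\rho$.

\begin{lemma}\label{lem:selfdual}
Let $x,y\in\Gamma$ be non-commuting, with fixed points $a,b$ and $c,d$ respectively. If
\[
\tau(a,b,c)=\tau(a,b,d)=\tau(a,c,d)=\ell_x=\ell_y=0
\]
at $\rho$, then $\rho\notin\SD$.
\end{lemma}
\begin{proof}
Let $\varepsilon=(-1)^{n-1}$. Rescale the forms so that $\langle i,a\rangle=\varepsilon\langle a,i\rangle$ for $i=b,c,d$. The hypothesis then gives $\langle i,j\rangle=\varepsilon\langle j,i\rangle$ for all four points. Any $n$ of the vectors form a basis, and likewise for the forms. So there is a non-degenerate $\varepsilon$-symmetric form $Q$ with $Q(\mathbf v_i,\cdot)=\mathbf f_i$ for all four points.

Take a lift of $\rho(x)$ with positive eigenvalues and determinant one. It multiplies the isotropic vectors $\mathbf v_a$ and $\mathbf v_b$ by inverse scalars. It preserves their orthogonal complement $\ker\mathbf f_a\cap\ker\mathbf f_b$, and has determinant one there. This complement is a line or a symplectic plane, so $\rho(x)$ preserves $Q$. The same holds for $\rho(y)$.
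\end{proof}

\begin{lemma}\label{lem:zoom}
Let $a,b,\gamma^+$ be distinct, and let $c,d,\gamma^-$ be distinct. There is a sign $\eta$, independent of $\rho$, such that
\[
\tau(a,b,\gamma^Nc)-\tau(a,b,\gamma^Nd)
\]
has the sign of $\eta\,\ell_\gamma(\rho)$ for large $N$. This is uniform on compact sets where $\ell_\gamma\ne0$. The sign $\eta$ changes when $d$ moves to the other arc between $c$ and $\gamma^-$.
\end{lemma}
\begin{proof}
Let $c'=\gamma^Nc$ and $d'=\gamma^Nd$. The difference equals $\log|K(\rho^*)/K(\rho)|$, where
\[
K(\rho)=\frac{\langle a,c'\rangle\langle b,d'\rangle}{\langle a,d'\rangle\langle b,c'\rangle}
=1+\frac{(\mathbf f_a\wedge\mathbf f_b)\bigl(\rho(\gamma)^N\mathbf v_c\wedge\rho(\gamma)^N\mathbf v_d\bigr)}{\mathbf f_a(\rho(\gamma)^N\mathbf v_d)\,\mathbf f_b(\rho(\gamma)^N\mathbf v_c)} .
\]
Thus $K(\rho)-1=(C(\rho)+o(1))e^{-N(\lambda_1-\lambda_2)(\rho(\gamma))}$, where $C$ is continuous. We have $C\neq0$, because the Frenet property makes $\langle\mathbf v_c,\mathbf v_d\rangle$ transverse to $\xi^{n-2}(\gamma^-)$, and $\ker\mathbf f_a\cap\ker\mathbf f_b$ transverse to $\xi^2(\gamma^+)$. So $C$ has a constant sign $\eta$, which can be read off from the classical cross ratio at $\rho_0$.

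For $\rho^*$ the exponent is $\lambda_{n-1}-\lambda_n$. Finally, $(\lambda_1-\lambda_2)-(\lambda_{n-1}-\lambda_n)$ equals $3\ell_\gamma$ for $n=3$ and $2\ell_\gamma$ for $n=4$.
\end{proof}

Fix a non-separating simple closed curve $\delta$. The function $\ell_\delta$ is not identically zero, as one sees by twisting along a curve that crosses $\delta$ once. Let $U$ be any connected open set of conjugacy classes on which $\ell_\delta\ne0$.

\begin{lemma}\label{lem:separate}
Let $\rho\ne\rho'$ be points of $U$. Then some $\ell_\gamma$ has opposite signs at $\rho$ and $\rho'$, and so does some $\tau(a,b,c)$.
\end{lemma}
\begin{proof}
Since $\ell_\delta\ne0$, both representations are Zariski dense, by the list in Section~\ref{sec:hitchin}. Also $\rho'\ne\rho^*$, since $\ell_\delta$ has constant sign on $U$. By Goursat's lemma, $(\rho,\rho')$ is Zariski dense in the product group. By Benoist \cite{Ben97}, its limit cone is convex and has non-empty interior. As $\ell_{\gamma^{-1}}=-\ell_\gamma$, the image of this cone under $(\ell,\ell)$ is all of $\bR^2$. So there is $\gamma$ with $\ell_\gamma(\rho)>0>\ell_\gamma(\rho')$.

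Next we show that $\tau(\rho)$ takes both signs on positively oriented triples. Consider a pair of pants with boundary elements satisfying $xyz=1$. The triples $(x^+,y^+,z^+)$ and $(y^+,x^+,yz^+)$ are adjacent ideal triangles, and we may arrange that both are positively oriented. Using $yz^+=x^{-1}z^+$, a direct computation gives
\[
\tau(x^+,y^+,z^+)+\tau(y^+,x^+,yz^+)=-(\ell_x+\ell_y+\ell_z).
\]
Sum this over a pants decomposition containing $\delta$. The right-hand sides cancel. So either $\tau(\rho)$ takes both signs on these triangles, or it vanishes at one with vertex $\delta^+$. In the second case, Lemma~\ref{lem:zoom} with $c=\delta^+$ gives both signs nearby.

Suppose that $\tau(\rho)\tau(\rho')\ge0$ on all triples. Then $\tau(\rho)+\tau(\rho')$ takes both signs on positively oriented triples, and its zeros are common zeros of the two terms. Join a triple where the sum is positive to one where it is negative. We can do so by moving one point at a time while the other two stay in the dense orbit $\Gamma\gamma^+$. After a cyclic permutation and a translation, we obtain a common zero $(a,b,\gamma^+)$. By Lemma~\ref{lem:zoom}, $\tau(a,b,\gamma^Nd)$ has opposite signs at $\rho$ and $\rho'$ for large $N$. This is a contradiction.
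\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
It suffices to find a point of $U$ outside $\SD$.

Suppose that an analytic function takes both signs on a connected analytic manifold. Then it changes sign across some smooth hypersurface in its zero set, because strata of codimension at least two do not disconnect. We apply this and Lemma~\ref{lem:separate} five times, each time inside the hypersurface found before. This is possible since $\dim U\ge16$. We obtain functions
\[
(F_1,\dots,F_5)=(\tau(t_1),\tau(t_2),\ell_{\gamma_1},\ell_{\gamma_2},\ell_{\gamma_3})
\]
and local coordinates $s_i$ such that $F_i$ has the sign of $s_i$ on $\{s_1=\dots=s_{i-1}=0\}$.

Set the remaining coordinates to zero, and choose $\epsilon_1\ll\dots\ll\epsilon_5$ small. On the box $\{|s_i|\le\epsilon_i\}$, each $F_i$ then has strictly opposite signs on the two faces $s_i=\pm\epsilon_i$. Call this the \emph{face condition}. It persists under small perturbations and non-zero rescalings of the functions. By the Poincar\'e--Miranda theorem, any five continuous functions satisfying it have a common zero.

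After perturbing and translating the triples, we may assume that $t_1=(a,b,\gamma_3^+)$ and $t_2=(c,d,\gamma_3^-)$. Put $c'=\gamma_3^Nc$ and $d'=\gamma_3^Nd$. As $N\to\infty$,
\[
\tau(a,b,c')\to F_1,\qquad \tau(a,c',d')=\tau(c,d,\gamma_3^{-N}a)\to F_2
\]
uniformly on the box. By Lemma~\ref{lem:zoom}, for large $N$ the face condition holds for
\[
\tau(a,b,c'),\quad\tau(a,c',d'),\quad\ell_{\gamma_1},\quad\ell_{\gamma_2},\quad\tau(a,b,c')-\tau(a,b,d').
\]
Fix such an $N$. Lemma~\ref{lem:closing} gives $x,y\in\Gamma$ with fixed points close to $(a,b)$ and $(c',d')$, such that positive multiples of $\ell_x$ and $\ell_y$ are close to $\ell_{\gamma_1}$ and $\ell_{\gamma_2}$. The face condition still holds when we substitute these fixed points and these two functions. By Lemma~\ref{lem:selfdual}, a common zero is not strongly dense.
\end{proof}

For the four remaining types, the codimension of the special triples is $2$ in types $B_2$, $B_3$ and $D_4$, and $3$ in type $D_5$. Neither of our arguments applies to them as it stands. Also, Lemma~\ref{lem:rank} gives information only near $\rho_0$. We end with the resulting questions.

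\begin{question}
Does $\SD$ have empty interior in types $B_2$, $B_3$, $D_4$ and $D_5$? In the types covered by Theorem~\ref{thm:B}(2), is the interior of $\SD$ dense?
\end{question}

\end{document}
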